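# Tokuyama identities for strict partitions of any length, and positivity of symplectic P-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel and King factorised their factorial $Q$-functions of rank $n$ when the strict partition $\lambda$ has exactly $n$ parts. We extend their identity to every length, for all three of their groups and with all parameters kept free. When the two alphabets coincide, we give a second extension, as a sum of products of two characters. This proves Okada's conjectured character positivity of the symplectic $P$-function $P^C_\lambda$ for a large class of $\lambda$. The class contains, in every rank, all strict partitions whose parts have the same parity.

## 1. Introduction

### Definitions

Throughout, $\lambda$ is a strict partition of length $l$, with $1\le l\le n$, and

$$k=n-l,\qquad \delta_l=(l,l-1,\dots,1),\qquad \nu=\lambda-\delta_l .$$

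Write $\bar z=z^{-1}$, $(z|a)^m=(z+a_1)\cdots(z+a_m)$, $a_0=0$, and $\Delta(w)=\prod_{i<j}(w_i-w_j)$. There are three types: $gl$, $sp$ and $so$. Put

$$(u_i,v_i)=(x_i,y_i)\ \text{ in type } gl,\qquad (u_i,v_i)=(x_i+\bar x_i,\ y_i+\bar y_i)\ \text{ in types } sp,\ so .$$

Following [HK], $Q_\lambda(x;y|a)$ is the generating function of primed shifted tableaux of shape $\lambda$. The alphabets are:

- $1'<1<\dots<n'<n$ in type $gl$;
- $1'<1<\bar1'<\bar1<\dots<\bar n'<\bar n$ in type $sp$;
- the $sp$ alphabet followed by $0'$ in type $so$.

Rows and columns weakly increase. No unprimed letter repeats in a column, and no primed letter repeats in a row. For each $r$, at most one diagonal cell contains one of $r',r,\bar r',\bar r$. The letter $0'$ is not allowed on the diagonal. In cell $(i,j)$, the letters $r,r',\bar r,\bar r',0'$ have the respective weights

$$x_r+a_{j-i},\quad y_r-a_{j-i},\quad \bar x_r+a_{j-i},\quad \bar y_r-a_{j-i},\quad 1-a_{j-i}.$$

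Let $a^\circ=(0,a_1,a_2,\dots)$. Define monic polynomials $p_m$ of degree $m-1$ by

$$p^{gl}_m(z)=(z|a)^{m-1},\qquad p^{sp}_m(z+\bar z)=\frac{z(z|a)^{m-1}-\bar z(\bar z|a)^{m-1}}{z-\bar z},$$

$$p^{so}_m(z+\bar z)=\frac{z^{1/2}(z|a^\circ)^{m-1}-\bar z^{1/2}(\bar z|a^\circ)^{m-1}}{z^{1/2}-\bar z^{1/2}} .$$

In each type, the factorial characters of [HK] are

$$\chi_\mu(x|a)=\det\big(p_{\mu_j+n+1-j}(u_i)\big)_{i,j=1}^n\big/\Delta(u).$$

At $a=0$ they are the ordinary characters $s_\mu$, $sp_\mu$, $so_\mu$.

In type $so$ we use $a^\circ$ where [HK] prints $a$. The tableau weights require this shift: for $n=1$ they give $Q^{so}_{(2)}=(u_1+v_1)(u_1+1)$, which does not involve $a_1$.

### Previous results

The main theorem of Hamel and King [HK, Theorem 7.1] is

$$Q_\lambda(x;y|a)=\prod_{1\le i\le j\le n}(u_i+v_j)\cdot\chi_\nu(x|a)\qquad\text{if } l=n. \tag{1}$$

It extends Tokuyama's identity [T] and its factorial $gl$ versions [BMN, HK15]. Foley and King [FK] developed such factorisations further for the classical groups.

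For $y=x$, Okada [O1, O2] obtained Pfaffian and symmetrisation formulas in every length. For $l=n-1$ he also obtained a factorisation involving a generalised Schur function. He proved that

$$P^C_\lambda(x)=2^{-l}Q^{sp}_\lambda(x;x|0)$$

is the Hall–Littlewood polynomial of type $C_n$ at $t=-1$.

Okada conjectured that the $P^C_\lambda$ have nonnegative structure constants [O2, Conjecture 1.3 and §6]. By (1), $P^C_{\mu+\delta_n}=sp_{\delta_n}sp_\mu$. So for multiplication by $P^C_{\delta_n}$, his conjecture is equivalent to the following statement.

**Conjecture (Okada).** Every $P^C_\lambda$ is a nonnegative integer combination of the characters $sp_\mu$.

The cases previously settled, to my knowledge, are $l=n$, very short partitions, and sums of two staircases.

### New results

Let $\kappa$ be a strict partition of length $l$ with $\kappa_1\le n$. Define

$$E_\kappa(u;v)=\sum_T\ \prod_{(i,j)}\big(u_{T(i,j)}+v_{T(i,j)+j-i}\big).$$

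Here $T$ runs over fillings of the shifted diagram of $\kappa$ by positive integers, with weakly increasing rows, strictly increasing columns, and $T(i,j)+j-i\le n$. At $v=u$ these are the excited-diagram sums of Ikeda and Naruse [IN].

Writing $f[u_e,\dots,u_n]$ for a divided difference, define the flagged factorial character

$$\chi_{\lambda,\kappa}(x|a)=\det\big(p_{\lambda_j}[u_{n+1-\kappa_i},\dots,u_n]\big)_{i,j=1}^l .$$

**Theorem 1.** In each of the three types, and for every length $l\le n$,

$$Q_\lambda(x;y|a)=\sum_\kappa E_\kappa(u;v)\,\chi_{\lambda,\kappa}(x|a),$$

where $\kappa$ runs over strict partitions of length $l$ with $\kappa_1\le n$.

As in (1), the first factor of each term is independent of $\lambda$ and $a$, and the second is independent of $y$. For $l=n$ there is a single term, and it is (1). A single product is impossible in general, since $Q_{(1)}=\sum_i(u_i+v_i)$.

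When $y=x$ we can use unflagged characters. Let $\alpha$ run over partitions with at most $l$ parts and $\alpha_1\le k/2$. Put $\hat\alpha=(k/2-\alpha_l,\dots,k/2-\alpha_1)$. For $z=(z_1,\dots,z_l)$ define

$$\begin{array}{lll}
G_\xi=s_\xi(x), & H_\alpha(z)=s_{\hat\alpha}(z_1^2,\dots,z_l^2) & \text{in type } gl,\\[2pt]
G_\xi=sp_\xi(x), & H_\alpha(z)=so_{\hat\alpha}(z_1^2,\dots,z_l^2) & \text{in types } sp,\ so.
\end{array}$$

Here $so_{\hat\alpha}$ is an irreducible character of $\mathrm{Spin}(2l+1)$, and $(z_i^2)^{1/2}$ means $z_i$. Define coefficients by the following expansion in rank $l$:

$$H_\alpha(z)\,\chi_\nu(z|a)=\sum_\pi c^{\pi}_{\alpha\nu}(a)\,\chi_\pi(z|a). \tag{2}$$

**Theorem 2.** In each of the three types, and for every length $l\le n$,

$$Q_\lambda(x;x|a)=2^l\sum_\alpha\ \sum_{\ell(\tau)\le l}c^{\tau+(k^l)}_{\alpha\nu}(a)\;G_{(\delta_l+2\alpha)'}(x)\;\chi_\tau(x|a).$$

The prime denotes conjugation. Lascoux, Leclerc and Thibon [LLT] gave a quadratic expression for Schur's $P$-functions, and I claim no novelty for Theorem 2 in type $gl$ at $a=0$.

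**Theorem 3.** $P^C_\lambda(x_1,\dots,x_n)$ is a nonnegative integer combination of symplectic characters in each of the following cases.

**(a)** For every $i<\ell(\nu)$, the gap $\lambda_i-\lambda_{i+1}$ is even or exceeds $2(n-l)$.

**(b)** $l=n-1$ and $\lambda_i\ge 2(n-i)$ for all $i$.

In case (a), every coefficient in Theorem 2 (type $sp$, $a=0$) is zero or an explicit tensor product multiplicity.

Case (a) contains the known cases $l=n$ and $\lambda=\delta_r+\delta_s$. It also contains every $\lambda$ whose parts have the same parity. Hence **$P^C_{2\lambda}$ is a character for every strict partition $\lambda$, in every rank $n\ge l$.**

By (1), Theorem 3 also proves Okada's structure constant conjecture for $P^C_\lambda P^C_\mu$ in $n$ variables, whenever $\ell(\mu)=n$ and $\lambda$ satisfies (a) or (b). I do not prove the conjecture for all $\lambda$.

## 2. Proof of Theorem 1

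For a rational function of $w$, let $\operatorname{Res}$ denote the sum of its finite residues. For $1\le i\le j\le n$ put

$$R_{i,j}(w)=\frac{\prod_{s=j+1}^n(w+v_s)}{\prod_{r=i}^n(w-u_r)} .$$

Then $\operatorname{Res}(fR_{e,n})=f[u_e,\dots,u_n]$ for every polynomial $f$. Define an alternating multilinear function of polynomials $f_1,\dots,f_l$ by

$$\mathcal Q(f_1,\dots,f_l)=\sum_{1\le d_1<\dots<d_l\le n}\det\Big((u_{d_i}+v_{d_i})\operatorname{Res}(f_jR_{d_i,d_i})\Big)_{i,j=1}^l .$$

**Lemma 4.** In each type, $Q_\lambda(x;y|a)=\mathcal Q(p_{\lambda_1},\dots,p_{\lambda_l})$.

*Proof.* Put $\phi(t,u)=1-tu$ in type $gl$ and $\phi(t,u)=1-tu+t^2$ in type $sp$. In these two types, the lattice path formula [HK, Theorem 6.2] holds for every length. It states that

$$Q_\lambda=\sum_{d_1<\dots<d_l}\det\big((u_{d_i}+v_{d_i})\,q_{d_i,\lambda_j}\big),$$

where

$$q_{d,m}=[t^{m-1}]\ \frac{\prod_{s>d}\phi(t,-v_s)}{\prod_{r\ge d}\phi(t,u_r)}\ \prod_{h=1}^{m-1}(1+ta_h).$$

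We have $\phi(t,u)=t(w-u)$, with $w=1/t$ in type $gl$ and $w=t+1/t$ in type $sp$. Write $R_{d,d}(w)=\sum_r b_r/(w-u_r)$. The fraction in $q_{d,m}$ then equals

$$t^{-1}R_{d,d}(w)=\sum_r b_r/\phi(t,u_r).$$

Also

$$[t^{m-1}]\ \frac{\prod_{h=1}^{m-1}(1+ta_h)}{\phi(t,u)}=p_m(u).$$

This is immediate in type $gl$, and follows from that case by partial fractions in type $sp$. Thus $q_{d,m}=\sum_r b_r\,p_m(u_r)=\operatorname{Res}(p_mR_{d,d})$, as required.

In type $so$, each row contains at most one $0'$, at its end and off the diagonal. Deleting these letters gives

$$Q^{so}_\lambda=\sum_{\varepsilon\in\{0,1\}^l}Q^{sp}_{\lambda-\varepsilon}\prod_j(1-a_{\lambda_j-1})^{\varepsilon_j},$$

where we omit terms in which $\lambda-\varepsilon$ has a zero or a repeated part. With $p_0=0$, the function $\mathcal Q$ vanishes on those terms. The definitions give

$$p_m^{so}=p_m^{sp}+(1-a_{m-1})\,p^{sp}_{m-1},$$

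so multilinearity finishes the proof. ∎

Since $w+v_{j+1}=(w-u_i)+(u_i+v_{j+1})$, we have

$$R_{i,j}=R_{i+1,j+1}+(u_i+v_{j+1})R_{i,j+1}\qquad(j<n). \tag{3}$$

Consider the directed graph on $\{(i,j):1\le i\le j\le n\}$ with the following edges:

- $(i,j)\to(i+1,j+1)$, of weight $1$;
- $(i,j)\to(i,j+1)$, of weight $u_i+v_{j+1}$.

Let $M_{d,e}$ be $(u_d+v_d)$ times the total weight of the paths from $(d,d)$ to $(e,n)$. Iterating (3) gives

$$(u_d+v_d)R_{d,d}=\sum_e M_{d,e}R_{e,n}.$$

Lemma 4 and the Cauchy–Binet formula now give

$$Q_\lambda=\sum_{e_1<\dots<e_l}\Big(\sum_{d_1<\dots<d_l}\det(M_{d_i,e_j})\Big)\chi_{\lambda,\kappa},\qquad \kappa_r=n+1-e_r .$$

It remains to identify the inner sum with $E_\kappa$. Vertex-disjoint paths in this graph keep their relative order. By the Lindström–Gessel–Viennot lemma, the inner sum is therefore the total weight of vertex-disjoint families whose $r$-th path runs from the main diagonal to $(e_r,n)$.

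The $r$-th path meets the diagonals $j-i=c$ for $0\le c<\kappa_r$. Let $T(r,r+c)$ be the row of its first vertex on diagonal $c$. These numbers determine the path. They are subject only to being weakly increasing and to $T(r,r+c)+c\le n$. The weight of the path, including its initial factor, is

$$\prod_c\big(u_{T(r,r+c)}+v_{T(r,r+c)+c}\big).$$

On a diagonal $c<\kappa_r-1$, the path occupies rows $T(r,r+c)$ through $T(r,r+c+1)$. By induction on $c$, the ordered family is disjoint exactly when

$$T(r,r+c+1)<T(r+1,r+c+1)\qquad(1\le r<l,\ \ 0\le c<\kappa_{r+1}).$$

This says that the columns of $T$ strictly increase. So the inner sum is $E_\kappa$. ∎

**The case $l=n$.** Here $\kappa=\delta_n$ and $T(i,j)=i$ are forced, so $E_\kappa=\prod_{i\le j}(u_i+v_j)$. The passage from the values $f(u_i)$ to the divided differences $f[u_i,\dots,u_n]$ is triangular with determinant $1/\Delta(u)$. Hence $\chi_{\lambda,\delta_n}=\chi_\nu$, and we recover (1).

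**Absence of cancellation.** In types $gl$ and $sp$, the entries of $\chi_{\lambda,\kappa}$ are the flagged complete functions $h_{\lambda_j-\kappa_i}$ of [HK, §2] in the variables $x_{n+1-\kappa_i},\dots,x_n$. So $\chi_{\lambda,\kappa}$ counts disjoint paths in the lattice of [HK, §4], using $l$ of its $n$ starting points. In these types, both factors of every term in Theorem 1 have nonnegative coefficients.

## 3. Proof of Theorem 2

Set $v=u$. For an $l$-element subset $I\subseteq\{1,\dots,n\}$, put

$$D_I=\prod_{i\in I,\,j\notin I}(u_i-u_j),\qquad K_I=\prod_{i\in I}u_i\prod_{\substack{i,j\in I\\ i<j}}(u_i+u_j)\prod_{i\in I,\,j\notin I}(u_i+u_j).$$

**Step 1: a sum over subsets.** For all polynomials $f_1,\dots,f_l$,

$$\mathcal Q(f_1,\dots,f_l)=2^l\sum_I\frac{K_I}{D_I}\cdot\frac{\det(f_j(u_i))_{i\in I,\ j\le l}}{\Delta(u_I)} . \tag{4}$$

Both sides are alternating and multilinear, so it suffices to take $f_j=w^{m_j-1}$ with $m_1>\dots>m_l\ge1$. By Lemma 4 in type $gl$ at $a=0$, the left side is then Schur's function $Q_m(u)$ in its tableau form. The right side is its classical symmetrisation formula [M, III.2 and III.8]:

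$$Q_m(u)=2^l\sum_{\sigma\in S_n/S_{n-l}}\sigma\Big(u_1^{m_1}\cdots u_l^{m_l}\prod_{i\le l,\ i<j}\frac{u_i+u_j}{u_i-u_j}\Big).$$

This proves (4). With Lemma 4 we obtain, in each type,

$$Q_\lambda(x;x|a)=2^l\sum_I\frac{K_I\,\chi_\nu(x_I|a)}{D_I}. \tag{5}$$

In type $sp$ this recovers Okada's symmetrisation formula.

**Step 2: expansion of the kernel.** We claim that

$$K_I=\sum_\alpha G_{(\delta_l+2\alpha)'}(x)\,H_\alpha(x_I). \tag{6}$$

In type $gl$ put $w_i=z_i$ and $U_b(w)=w^{b-1}$. In the other types put $w_i=z_i+\bar z_i$ and

$$U_b(z+\bar z)=\frac{z^b-\bar z^b}{z-\bar z}.$$

In both cases $U_b$ is monic of degree $b-1$, and $U_b(-w)=(-1)^{b-1}U_b(w)$.

The classical dual Cauchy identities for $GL$ and $Sp$ read

$$\Delta(w)\prod_{i=1}^l\prod_{j=1}^n(w_i+u_j)=\sum_{\xi\subseteq(l^n)}G_\xi(x)\det\big(U_{b_j}(w_i)\big)_{i,j=1}^l, \tag{7}$$

where $b_j=n+l+1-j-\xi'_{l+1-j}$. Both are the Laplace expansion of the Vandermonde determinant in $u_1,\dots,u_n,-w_1,\dots,-w_l$, written in the basis $U_b$.

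In (7), replace each $w_i$ by $\varepsilon_iw_i$, multiply by $(\varepsilon_1\cdots\varepsilon_l)^k$, and sum over $\varepsilon\in\{\pm1\}^l$.

On the right, a term survives exactly when every $b_j-1\equiv k\pmod 2$, and it is then multiplied by $2^l$. This condition says that $\xi'_i\equiv l+1-i\pmod 2$ for $1\le i\le l$. Equivalently, $\xi'=\delta_l+2\alpha$ for a partition $\alpha$ with $\alpha_1\le k/2$. For such $\xi$ we have $b_j=2\hat\alpha_j+2(l-j)+1$, and Weyl's character formula gives

$$\det\big(U_{b_j}(w_i)\big)=H_\alpha(z)\det\big(U_{2(l-j)+1}(w_i)\big)=H_\alpha(z)\,\Delta(w_1^2,\dots,w_l^2).$$

In particular, $H_\alpha$ is a symmetric polynomial in $w$, so the expansion (2) exists.

Now specialise $w=u_I$. On the left, every term with some $\varepsilon_i=-1$ contains a factor $-u_r+u_r$ and vanishes. The one remaining term is

$$\Delta(u_I)\prod_{i\in I}\prod_{j=1}^n(u_i+u_j)=2^l\,\Delta(u_I^2)\,K_I .$$

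Dividing by $2^l\Delta(u_I^2)$ proves (6).

**Step 3: summation over $I$.** For a partition $\pi$ with at most $l$ parts, Laplace expansion gives

$$\sum_I\frac{\chi_\pi(x_I|a)}{D_I}=\frac{\det\big(p_{\pi_1+l}(u_i),\dots,p_{\pi_l+1}(u_i),\ p_k(u_i),\dots,p_1(u_i)\big)_{i=1}^n}{\Delta(u)} .$$

If $\pi_l<k$, two columns coincide and this is zero. Otherwise it equals $\chi_{\pi-(k^l)}(x|a)$.

Substitute (6) into (5), expand using (2), and apply this formula. The result is Theorem 2. ∎

## 4. Proof of Theorem 3(a)

Take type $sp$ and $a=0$. Theorem 2 becomes

$$P^C_\lambda=\sum_{\alpha,\tau}C_{\alpha\tau}\;sp_{(\delta_l+2\alpha)'}\;sp_\tau,\qquad C_{\alpha\tau}=c_{\alpha\nu}^{\tau+(k^l)}(0). \tag{8}$$

A product of characters is a character, so it suffices to show that each $C_{\alpha\tau}$ is a nonnegative integer. The idea is the one behind Steinberg's factorisation of characters: an alternant whose exponents have the same parity is essentially an alternant in the squared variables.

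Every weight of $so_{\hat\alpha}$ has its coordinates in $\{-k/2,-k/2+1,\dots,k/2\}$. Restricting to the Levi subalgebra $\mathfrak{gl}_l$ shows that

$$F_\alpha(t)=(t_1\cdots t_l)^{k/2}\,so_{\hat\alpha}(t_1,\dots,t_l)$$

is the character of a polynomial $GL_l$-module, of degree at most $k$ in each variable. Since $so_{\hat\alpha}$ is invariant under inversion,

$$H_\alpha(z)=(z_1\cdots z_l)^kF_\alpha(\bar z_1^2,\dots,\bar z_l^2).$$

Put $A_\gamma=\det(z_i^{\gamma_j}-\bar z_i^{\gamma_j})_{i,j=1}^l$ and $\kappa=\tau+\delta_l$. By (2), $C_{\alpha\tau}$ is the coefficient of $A_{\kappa+(k^l)}$ in

$$H_\alpha A_\lambda=\sum_\beta\big([t^\beta]F_\alpha\big)\,A_{\lambda+(k^l)-2\beta}.$$

The entries of $\lambda+(k^l)-2\beta$ are at least $1-k$, while those of $\kappa+(k^l)$ are at least $k+1$. So no sign changes can occur in matching them, only permutations. Hence, for every $\lambda$,

$$C_{\alpha\tau}=\sum_{\sigma\in S_l}\operatorname{sgn}(\sigma)\ \Big[\prod_i t_i^{(\lambda_i-\kappa_{\sigma(i)})/2}\Big]F_\alpha(t). \tag{9}$$

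A permutation $\sigma$ can contribute only if

$$\lambda_i-\kappa_{\sigma(i)}\in\{0,2,\dots,2k\}\quad\text{for all } i. \tag{10}$$

Now assume (a), and let $s=\ell(\nu)$. Cut $\{1,\dots,s\}$ into intervals, called *blocks*, at each odd gap of $\lambda$. Suppose $\sigma$ satisfies (10).

*First, $\sigma$ fixes every $i>s$.* For such $i$ we have $\lambda_i=l+1-i$, so

$$l+1-\sigma(i)\le\kappa_{\sigma(i)}\le l+1-i .$$

Thus $\sigma(i)\ge i$. Descending induction gives $\sigma(i)=i$ and $\kappa_i=\lambda_i$.

*Second, $\sigma$ preserves each block.* Suppose there is a cut between $c$ and $c+1$, and let $i\le c<j\le s$. By (a) and (10),

$$\kappa_{\sigma(i)}\ge\lambda_c-2k>\lambda_{c+1}\ge\kappa_{\sigma(j)} .$$

So $\sigma(i)<\sigma(j)$, which proves the claim.

Consequently $C_{\alpha\tau}=0$ unless $\kappa_i=\lambda_i$ for $i>s$ and $\kappa_i\equiv\lambda_i\pmod2$ for all $i$. Suppose these conditions hold. For a block $B$, let $\epsilon_B\in\{0,1\}$ be the common parity of its parts, and let $\rho_B=(|B|-1,\dots,0)$. There are partitions $\eta^B,\zeta^B$ such that

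$$\lambda|_B=(\epsilon_B^{|B|})+2(\eta^B+\rho_B),\qquad \kappa|_B=(\epsilon_B^{|B|})+2(\zeta^B+\rho_B),$$

where $(\epsilon_B^{|B|})$ is the constant sequence.

The sum (9) now runs over $\prod_B S_B$. It is the coefficient of $\prod_B t_B^{\eta^B+\rho_B}$ in

$$F_\alpha(t_1,\dots,t_s,0,\dots,0)\prod_B\Delta(t_B)\,s_{\zeta^B}(t_B).$$

By Weyl's character formula, this says that

$$C_{\alpha\tau}=\text{multiplicity of }\prod_B s_{\eta^B}(t_B)\ \text{ in }\ F_\alpha(t_1,\dots,t_s,0,\dots,0)\prod_B s_{\zeta^B}(t_B). \tag{11}$$

Since $F_\alpha$ is a nonnegative sum of Schur polynomials, the last product is a character of $\prod_B GL_{|B|}$. So $C_{\alpha\tau}$ is a nonnegative integer. ∎

**Examples.** For $n\ge4$, formulas (8) and (11) give

$$P^C_{(5,3)}=sp_{21}\,(sp_{32}+sp_3+sp_1)+sp_{2111}\,(sp_3+sp_1)+sp_{2221}\,sp_1 .$$

Without hypothesis (a), individual terms of (8) can be negative. For $n=3$, formula (9) gives $P^C_{(3,2)}=sp_{21}(sp_{11}-1)$.

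## 5. Proof of Theorem 3(b)

Here $\lambda$ may have consecutive parts, so (8) need not be termwise positive. We instead realise a multiple of $P^C_\lambda$ as the character of a single cohomology group.

Put $\Omega=\prod_iu_i\prod_{i<j}(u_i+u_j)$. When $l=n-1$ and $I$ omits $j$, we have $K_I=\Omega/u_j$. So (5) becomes

$$P^C_\lambda=\Omega\cdot\frac{\det\big(U_{\lambda_1}(u_i),\dots,U_{\lambda_l}(u_i),\,1/u_i\big)_{i=1}^n}{\Delta(u)} . \tag{12}$$

Let $G=Sp(2n,\mathbb C)$, with Lie algebra $\mathfrak g$, and let $B$ now denote the Borel subgroup of negative roots. For $\gamma\in\mathbb Z^n$, let $L(\gamma)$ be the line bundle on $G/B$ whose fibre has weight $\gamma-\delta_n$. We use Bott's theorem [B]:

- $L(\gamma)$ has no cohomology if $\gamma$ is orthogonal to a root.
- Otherwise it has cohomology in just one degree, equal to the number of positive roots that pair negatively with $\gamma$.
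- Its Euler characteristic is $A_\gamma(x)/A_{\delta_n}(x)$, where the alternants now have size $n$.

**An exact complex.** Let $S$ be an irreducible module for the Clifford algebra of $\mathfrak g$ with its Killing form. As $G$ is simply connected, it acts on $S$ through $\mathrm{Spin}(\mathfrak g)$, with character

$$2^{\lfloor n/2\rfloor}\prod_{\beta>0}(x^{\beta/2}+x^{-\beta/2})=2^{\lfloor n/2\rfloor}\Omega .$$

A lowest root vector spans a $B$-stable isotropic line of weight $(-2,0,\dots,0)$. Clifford multiplication by a nonzero isotropic vector has kernel equal to its image. We therefore get an exact complex of homogeneous bundles

$$\cdots\to C^r\to C^{r+1}\to\cdots,\qquad C^r=S\otimes L(2r,\lambda_1,\dots,\lambda_l),\quad r\in\mathbb Z .$$

Let $Z^r=\ker(C^r\to C^{r+1})$. There are exact sequences

$$0\to Z^r\to C^r\to Z^{r+1}\to0 . \tag{13}$$

**The Euler characteristic of $Z^1$.** The fibre character of $Z^2$ is $x_1^2$ times that of $Z^1$. By (13), the fibre character of $Z^1$ is therefore

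$$2^{\lfloor n/2\rfloor}\,\Omega\; x^{(2,\lambda)-\delta_n}/(1+x_1^2).$$

To get the Euler characteristic, multiply by $x^{\delta_n}$, antisymmetrise over the Weyl group, and divide by $A_{\delta_n}$. Since

$$\frac{z^2}{1+z^2}-\frac{\bar z^2}{1+\bar z^2}=\frac{z-\bar z}{z+\bar z},$$

this produces the determinant in (12), with its last column moved to the front. Thus

$$\sum_i(-1)^i\operatorname{ch}H^i(G/B,Z^1)=(-1)^l\,2^{\lfloor n/2\rfloor}P^C_\lambda . \tag{14}$$

**Vanishing outside degree $l$.** For $r\ge1$, let $N_r=\#\{i:\lambda_i<2r\}$. Hypothesis (b) gives $N_r\le r-1$. By Bott's theorem:

- $C^0$ has no cohomology;
- $C^r$ can have cohomology only in degree $l-N_r\ge l-r+1$;
- $C^{-r}$ can have cohomology only in degree $l+1+N_r\le l+r$.

Let $i<l$. Then $H^{i-r+1}(C^r)=0$ for all $r\ge1$. By (13), all the connecting maps

$$\cdots\to H^{i-2}(Z^3)\to H^{i-1}(Z^2)\to H^i(Z^1)$$

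are surjective. Groups of negative degree vanish, so $H^i(Z^1)=0$.

Let $i>l$. Then $H^{i+r}(C^{-r})=0$ for all $r\ge0$. So all the connecting maps

$$H^i(Z^1)\to H^{i+1}(Z^0)\to H^{i+2}(Z^{-1})\to\cdots$$

are injective. Groups of degree above $\dim G/B$ vanish, so again $H^i(Z^1)=0$.

Now (14) gives

$$2^{\lfloor n/2\rfloor}P^C_\lambda=\operatorname{ch}H^l(G/B,Z^1).$$

Hence the coefficients of $P^C_\lambda$ in the basis $sp_\mu$ are nonnegative. They are integers by (8) and (9). ∎
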